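\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathcal R}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\data}{\mathsf{data}}
\newcommand{\synch}{\mathsf{synch}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\pspace}{\textup{PSPACE}}
\newcommand{\nl}{\textup{NLOGSPACE}}

\begin{document}
\title{Synchronizing Data Words over Structured Data Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data word synchronizes a deterministic register automaton (DRA) if it leads all configurations to the same one. When data can only be compared for equality, the existence of such a word is decidable because $2k+1$ distinct data suffice for $k$ registers. We study data that carry structure, such as an order, a graph or a hypergraph.

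We prove that the synchronization problem for DRAs is $\pspace$-complete over every finitely bounded homogeneous Ramsey structure and all its reducts, and $\nl$-complete for a fixed number of registers. The proof rests on a finite criterion for synchronization, and we determine exactly the homogeneous domains over which this criterion is correct. The complexity bounds hold although synchronizing words may be enormous: over ordered hypergraphs, a DRA with $h\ge3$ registers may need a number of distinct data that is $(h-2)$-fold exponential in its size. Finally, we give a homogeneous Ramsey domain with a decidable first-order theory over which synchronization is undecidable for DRAs with two locations.
\end{abstract}

\section{Introduction}

A word \emph{synchronizes} a deterministic finite automaton (DFA) if the state reached after reading it does not depend on where the reading began. Such a word exists exactly when every two states can be merged, which makes its existence easy to decide~\cite{Volkov}. If it exists for a DFA with $n$ states, then there is one of cubic length, and the \v{C}ern\'y conjecture asserts that length $(n-1)^2$ is enough~\cite{Cerny}. Both questions, decidability and length, have been carried over to infinite-state systems~\cite{DJLMS,QS}.

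\emph{Register automata}~\cite{KF} read words whose positions carry values from an infinite data domain. They store some of these values and compare them with later ones. The original model compares values for equality only, but data often have more structure: timestamps are ordered, users belong to groups, and network nodes are linked. The usual general setting is that of \emph{homogeneous} data domains~\cite{BKL}. There, emptiness is decided by following the type of the register contents along a run~\cite{BST}.

Quaas and Shirmohammadi~\cite{QS} studied \emph{synchronizing data words} for register automata with equality tests. The problem is undecidable for nondeterministic automata. For deterministic ones (DRAs) they proved it $\pspace$-complete. Their algorithm rests on a bound on the \emph{data efficiency}, the number of distinct data in the word: $2k+1$ data suffice for $k$ registers.

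That argument uses a special feature of equality. All initial register values that do not occur in the word behave alike. This fails as soon as the data have structure. In a ternary relation $E$, for instance, an unknown initial value $x$ colours each pair $\{d,d'\}$ of inputs by the truth value of $E(x,d,d')$. If the automaton overwrites $x$ only after reading a monochromatic triangle, then a synchronizing word must contain such a triangle for every colouring. Six data are needed, and the existence of the word is an instance of Ramsey's theorem. Following types along a single run does not settle such a question, because one word has to work for infinitely many runs.

\emph{Contribution.}
We show that the synchronization problem for DRAs is $\pspace$-complete over every finitely bounded homogeneous Ramsey structure, and over every reduct of one (Theorem~\ref{thm:main}). For a fixed number of registers it is $\nl$-complete. This covers dense linear and cyclic orders, equivalence relations, the generic partial order, and the random graph, triangle-free graph and hypergraphs. To our knowledge, decidability was known only for equality.

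The algorithm tests a criterion with two parts: every two configurations can be merged, and the registers can be erased whenever their initial contents relate to all inputs in a uniform way. We characterize the homogeneous domains over which this criterion is correct by a Ramsey-type property (Theorem~\ref{thm:criterion}).

Bounding the data efficiency cannot give these complexity bounds. Over the dense order, synchronizing words have polynomial length when the number of registers is fixed (Theorem~\ref{thm:order}). Over ordered graphs they can have exponential length with two registers. Over ordered hypergraphs the data efficiency can equal an Erd\H{o}s--Szekeres number, which is a tower of exponentials whose height grows with the arity (Theorem~\ref{thm:tower}). Thus no polynomial analogue of the \v{C}ern\'y conjecture holds for structured data.

Last, we construct a homogeneous Ramsey domain over which emptiness is decidable and synchronization of DRAs is not (Theorem~\ref{thm:undec}). So finite boundedness cannot be weakened to decidability of the first-order theory.

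The idea of using the Ramsey property to replace an arbitrary object by a finitely described, symmetric one comes from the canonical functions of Bodirsky, Pinsker and Tsankov~\cite{BPT}; see also~\cite{KKOT}. Our profiles are the invariant types of model theory. Their connection with definable versions of the Ramsey property was studied by Nguyen Van Th\'e~\cite{NVT} and by Meir and Sullivan~\cite{MS}. The undecidable domain is built by Henson's method of forbidding infinitely many complete structures~\cite{Henson}. Our results leave open the finitely bounded homogeneous domains that are not reducts of finitely bounded Ramsey ones; see~\cite{Counter,Encodings} for recent examples of homogeneous structures without Ramsey expansions in a finite signature.

\section{Preliminaries}

{\bf Data domains.}
A \emph{data domain} is a countably infinite structure $\D$ with universe $D$ over a finite relational signature. Equality is always available, and $m\ge2$ denotes the largest arity of a relation, equality included. A \emph{literal} is an atomic formula or the negation of one. The \emph{type} $\tp(\bar a)$ of a tuple is the set of literals it satisfies. Tuples $\bar a,\bar a'$ have the \emph{same type over} a finite set $C$ if $\tp(\bar a,\bar c)=\tp(\bar a',\bar c)$, where $\bar c$ lists $C$.

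The domain is \emph{homogeneous} if any two tuples of the same type are related by an automorphism. In that case, if $\tp(\bar a)=\tp(\bar a')$, then for every $\bar b$ there is $\bar b'$ with $\tp(\bar a,\bar b)=\tp(\bar a',\bar b')$. A \emph{copy} of a set $B\subseteq D$ is its image under an automorphism.

The domain is \emph{finitely bounded} if the finite structures that embed into it are described by finitely many forbidden substructures. Call a set of literals in finitely many variables \emph{complete} if it contains at least one of $\varphi,\neg\varphi$ for each atomic formula $\varphi$ in these variables. We use finite boundedness in the following form.
\begin{itemize}
\item[(F)] There is a constant $\beta\ge2m$ such that a complete set of literals is satisfiable in $\D$ whenever all its restrictions to at most $\beta$ variables are.
\end{itemize}
Indeed, the restrictions to $2m$ variables ensure that the set is not contradictory and that its equalities form a congruence. If $\beta$ is at least the size of each forbidden structure, the quotient embeds into $\D$.

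A homogeneous domain is \emph{Ramsey} if for every finite $B\subseteq D$, every type $\tau$ and every $c\in\mathbb N$ there is a finite $C\subseteq D$ with the following property. However the tuples of type $\tau$ in $C$ are coloured with $c$ colours, $C$ contains a copy of $B$ in which all tuples of type $\tau$ have the same colour. Examples of finitely bounded homogeneous Ramsey domains are $(\Q,<)$, the ordered random graph, triangle-free graph and uniform hypergraphs, the generic partial order with a linear extension, and the convexly ordered equivalence relation~\cite{NR,Bodirsky}. A \emph{reduct} of $\D$ is a data domain on $D$ whose relations are first-order definable in $\D$.

\medskip
{\bf Register automata.}
A \emph{data word} over a finite alphabet $\Sigma$ is a word $w\in(\Sigma\times D)^*$. We write $\data(w)$ for the set of its data and call $|\data(w)|$ its \emph{data efficiency}. The word is \emph{over} $C$ if $\data(w)\subseteq C$.

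We use the model of~\cite{QS}, with guards taken from the signature of $\D$. A \emph{$k$-DRA} $\R$, for $k\ge1$, has a finite set $L$ of locations, registers $R=\{1,\dots,k\}$, an alphabet $\Sigma$, and finitely many transitions $(\ell,\sigma,\varphi,\up,\ell')$. Here $\ell,\ell'\in L$, $\sigma\in\Sigma$ and $\up\subseteq R$. The guard $\varphi$ is a quantifier-free formula about the registers and the input datum. A \emph{configuration} is a pair $(\ell,\bar a)\in L\times D^k$. For each configuration $(\ell,\bar a)$ and input $(\sigma,d)$, exactly one transition from $\ell$ with letter $\sigma$ must have a guard satisfied by $(\bar a,d)$. The automaton takes it, moves to $\ell'$, and writes $d$ into the registers in $\up$. We write $q\cdot w$ for the configuration reached from $q$ by reading $w$.

Automorphisms of $\D$ map runs to runs. Moreover, if $\bar a$ and $\bar a'$ have the same type over $C$ and $w$ is over $C$, then the runs on $w$ from $(\ell,\bar a)$ and $(\ell,\bar a')$ take the same transitions, and their register contents keep the same type over $C$.

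\medskip
{\bf Synchronizing data words.}
A nonempty data word $w$ is \emph{synchronizing} if $q\cdot w$ is the same for all configurations $q$. The \emph{synchronization problem} over a fixed domain asks whether a given DRA has such a word. Configurations $q,q'$ \emph{can be merged} if $q\cdot w=q'\cdot w$ for some $w$.

In our constructions, $\synch$ always denotes a location whose transitions are self-loops that overwrite all registers. A DRA with such a location is synchronizing if and only if some word leads every configuration into $\synch$, since one more input then makes the registers agree.

\section{A criterion for synchronizing DRAs}

Throughout this section $\D$ is homogeneous. Merging pairs is not enough to synchronize a DRA. Consider the $1$-DRA over $(\Q,<)$ with one location that stores the input exactly when it is smaller than the register. Any two configurations are merged by a small enough input. But each word leaves unchanged all initial values that lie below its data.

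What is missing is a way to reach a finite set of configurations. We say that a finite set $C\subseteq D$ \emph{captures} $\R$ if for every configuration $q$ there is a word $w$ over $C$ with $q\cdot w\in L\times C^k$. The word may depend on $q$, while $C$ may not. The division into two phases in the next lemma follows~\cite{QS}.

\begin{lemma}\label{lem:capture}
A DRA is synchronizing if and only if some finite set captures it and every two configurations can be merged.
\end{lemma}
\begin{proof}
A synchronizing word $w$ merges all pairs. The set consisting of $\data(w)$ and the register contents after $w$ captures the DRA.

Conversely, let $C$ capture $\R$. Call two configurations equivalent if they have the same location and the same type over $C$. There are finitely many classes, with representatives $q_1,\dots,q_N$, and inputs over $C$ respect the equivalence. The set $L\times C^k$ is a union of classes and is closed under inputs over $C$.

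Let $u_0$ be the empty word. For $i=1,\dots,N$, choose $v_i$ over $C$ with $q_i\cdot u_{i-1}v_i\in L\times C^k$, and put $u_i=u_{i-1}v_i$. Then $u_N$ leads every $q_i$, and hence every configuration, into the finite set $L\times C^k$. Now append words that merge two of the remaining configurations until only one is left.
\end{proof}

The condition that some set captures $\R$ is only semi-decidable on its face. We shall replace it by finitely many conditions, one for each uniform way in which the initial register contents can relate to the inputs.

Let $\Phi$ be the set of atomic formulas in the variables $x_1,\dots,x_k,y_1,\dots,y_m$. A \emph{profile} is a map $p$ that assigns a subset $p(\tau)\subseteq\Phi$ to each type $\tau$ of $m$-tuples. A tuple $\bar a\in D^k$ \emph{follows $p$ on} a finite set $B$ if
\[
\{\varphi\in\Phi : \D\models\varphi(\bar a,\bar b)\}=p(\tp(\bar b))\qquad\text{for all }\bar b\in B^m .
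\]
The tuple is \emph{uniform on $B$} if it follows some profile on $B$, that is, if the left-hand side depends only on $\tp(\bar b)$. Following a profile is inherited by subsets of $B$. Two tuples that follow the same profile on a nonempty set have the same type over that set.

A profile is \emph{realizable} if on every finite set some tuple follows it. For a location $\ell$, the pair $(\ell,p)$ is \emph{erasable} if there are a finite nonempty set $B$, a tuple $\bar a$ that follows $p$ on $B$, and a word $w$ over $B$ with $(\ell,\bar a)\cdot w\in L\times B^k$. Over $(\Q,<)$ with $k=1$ there are two realizable profiles: below all inputs, and above all inputs. In the example above only the second is erasable.

The property of the domain that we need is the following.
\begin{itemize}
\item[(U)] For every $k$ and every finite $B\subseteq D$ there is a finite $C\subseteq D$ such that each $\bar a\in D^k$ is uniform on some copy of $B$ inside $C$.
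\end{itemize}

\begin{lemma}\label{lem:ramsey}
Every homogeneous Ramsey domain satisfies \textup{(U)}.
\end{lemma}
\begin{proof}
Let $\tau_1,\dots,\tau_s$ be the types of $m$-tuples. Put $B_0=B$, and let $B_i$ be given by the Ramsey property for $B_{i-1}$, the type $\tau_i$ and $2^{|\Phi|}$ colours. Every copy of $B_i$ has the same property. Let $C=B_s$.

Given $\bar a$, colour $\bar b\in C^m$ by the set of formulas of $\Phi$ true of $(\bar a,\bar b)$. In $C$, find a copy of $B_{s-1}$ that is monochromatic for $\tau_s$. In that copy, find a copy of $B_{s-2}$ that is monochromatic for $\tau_{s-1}$, and so on. We end with a copy of $B$ on which $\bar a$ is uniform.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a homogeneous domain $\D$, the following are equivalent.
\begin{enumerate}
\item $\D$ satisfies \textup{(U)}.
\item A DRA over $\D$ is synchronizing if and only if
\begin{enumerate}
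\item[(a)] $(\ell,p)$ is erasable for every location $\ell$ and realizable profile $p$, and
\item[(b)] every two configurations can be merged.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (U). By Lemma~\ref{lem:capture}, it suffices to show that (a) holds exactly when some finite set captures $\R$.

If $C$ captures $\R$ and $p$ is realizable, choose $\bar a$ following $p$ on $C$. Some word over $C$ leads $(\ell,\bar a)$ into $L\times C^k$, so $(\ell,p)$ is erasable.

Now assume (a). For each location $\ell$ and realizable $p$, fix a set $B_{\ell,p}$, a tuple $\bar a_{\ell,p}$ and a word $w_{\ell,p}$ that witness erasability. For each profile $p$ that is not realizable, fix a finite set $B_p$ on which no tuple follows $p$. There are finitely many profiles, so the union $B$ of all these sets is finite. Let $C$ be given by (U) for $k$ and $B$.

We claim that $C$ captures $\R$. Take any configuration $(\ell,\bar a)$. There is an automorphism $\alpha$ such that $\alpha(B)\subseteq C$ and $\bar a$ is uniform on $\alpha(B)$. Then $\bar a'=\alpha^{-1}(\bar a)$ follows some profile $p$ on $B$. This profile is realizable, since otherwise $\bar a'$ would follow it on $B_p$. Both $\bar a'$ and $\bar a_{\ell,p}$ follow $p$ on $B_{\ell,p}$, so they have the same type over this set. Hence $(\ell,\bar a')\cdot w_{\ell,p}\in L\times B^k$. Applying $\alpha$ gives
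\[
(\ell,\bar a)\cdot\alpha(w_{\ell,p})\in L\times C^k ,
\]
and $\alpha(w_{\ell,p})$ is over $C$. This proves that 1 implies 2.

\medskip
Suppose next that (U) fails for $k$ and $B=\{b_1,\dots,b_s\}$; necessarily $s\ge1$. We build a DRA that satisfies (a) and (b) but is not synchronizing. It has registers $e,r_1,\dots,r_k,t_1,\dots,t_s$, locations $\wait$ and $\synch$, and letters $1,\dots,s,\test$. In $\wait$, the letter $i$ stores the input in $t_i$. The letter $\test$ leads to $\synch$ if
\begin{itemize}
\item the input equals $e$, or
\item $\tp(\bar t)=\tp(b_1,\dots,b_s)$ and $\bar r$ is uniform on $\{t_1,\dots,t_s\}$.
\end{itemize}
Otherwise it changes nothing. These conditions are quantifier-free.

Each configuration can be led to $\synch$ by testing the content of $e$. Doing this for two configurations in turn, and adding one more input, gives (b). For (a), take register contents that follow the given profile on $B$. Their part $\bar r$ is uniform on $B$. So the word $(1,b_1)\cdots(s,b_s)(\test,b_1)(\test,b_1)$ ends in $\synch$ with $b_1$ in all registers, from either location.

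Finally, let $w$ be any nonempty word and $C=\data(w)$. As (U) fails, some $\bar a\in D^k$ is uniform on no copy of $B$ inside $C$. Start in $\wait$ with $\bar r=\bar a$, with $e\notin C$, and with all $t_i\in C$. The $t_i$ stay in $C$. By homogeneity, whenever they have the type of $(b_1,\dots,b_s)$ they form a copy of $B$. So this run never leaves $\wait$, and $w$ is not synchronizing.
\end{proof}

\section{The synchronization problem over Ramsey domains}

In this section $\D$ is a fixed finitely bounded homogeneous domain. By (F), we can decide in polynomial time whether a complete set of literals is satisfiable: each restriction to $\beta$ variables is looked up in a fixed finite table. There are constantly many types of $m$-tuples, and $|\Phi|=O(k^m)$. So profiles have polynomial size.

For a profile $p$ and a nonempty tuple $\bar b=(b_1,\dots,b_j)$, we define a set $\Gamma(p,\bar b)$ of literals in the variables $x_1,\dots,x_k,z_1,\dots,z_j$. It contains the literals of $\tp(\bar b)$, written in the variables $\bar z$. For all $i_1,\dots,i_m\le j$ and $\varphi\in\Phi$, it also contains
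\[
\varphi(\bar x,z_{i_1},\dots,z_{i_m})\quad\text{if }\varphi\in p(\tp(b_{i_1},\dots,b_{i_m})),
\]
and the negation of this formula otherwise. The set $\Gamma(p,\bar b)$ is complete and depends only on $p$ and $\tp(\bar b)$. A tuple $\bar a$ follows $p$ on $\{b_1,\dots,b_j\}$ if and only if $(\bar a,\bar b)$ satisfies $\Gamma(p,\bar b)$. By homogeneity, such an $\bar a$ exists if and only if $\Gamma(p,\bar b)$ is satisfiable.

\begin{lemma}\label{lem:realizable}
A profile $p$ is realizable if and only if $\Gamma(p,\bar b)$ is satisfiable for all nonempty tuples $\bar b$ of length at most $\beta$. In particular, realizability is decidable in polynomial time.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Assume that it holds, and let $\bar b$ be any nonempty tuple. Any two literals of $\Gamma(p,\bar b)$ belong to $\Gamma(p,\bar b')$ for a subtuple $\bar b'$ of length at most $2m\le\beta$, where we keep the names of the variables. So $\Gamma(p,\bar b)$ does not contain a formula together with its negation.

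For every nonempty subtuple $\bar b'$, the set $\Gamma(p,\bar b')$ is complete and contained in $\Gamma(p,\bar b)$. It is therefore the whole restriction of $\Gamma(p,\bar b)$ to its variables. Thus every restriction of $\Gamma(p,\bar b)$ to at most $\beta$ variables lies in some $\Gamma(p,\bar b')$ with $\bar b'$ of length at most $\beta$, and is satisfiable. By (F), $\Gamma(p,\bar b)$ is satisfiable.

The last statement follows because tuples of length at most $\beta$ have constantly many types.
\end{proof}

Next we express erasability as reachability in a finite graph $G_p$, for a realizable profile $p$. A node is a triple $(\ell,U,\tau)$. Here $U\subseteq R$ is the set of registers overwritten so far, and $\tau$ is the type of their contents $\bar b\in D^U$.

An edge is given by a letter and the type of a tuple $(\bar b,d)$ with $\tp(\bar b)=\tau$. Read register $r$ as $b_r$ if $r\in U$, and as $x_r$ otherwise. The complete and satisfiable set $\Gamma(p,(\bar b,d))$ then decides every guard, and so selects one transition, with some update $\up$ and target $\ell'$. The edge leads to $(\ell',U\cup\up,\tau')$, where $\tau'$ is the type of the tuple obtained from $\bar b$ by writing $d$ into the registers of $\up$.

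Call a register $r$ \emph{pinned} if the formula $x_r=y_1$ belongs to $p(\tau)$ for some $\tau$. This can only happen when $\D$ has a definable element. A node $(\ell,U,\tau)$ is \emph{final} if all registers outside $U$ are pinned. The \emph{initial node of $\ell$} is the node with location $\ell$ and $U=\emptyset$.

\begin{lemma}\label{lem:erasable}
Let $p$ be realizable. Then $(\ell,p)$ is erasable if and only if $G_p$ has a path from the initial node of $\ell$ to a final node. A path of length $j$ gives a witness set $B$ of size $j+O(1)$.
\end{lemma}
\begin{proof}
Let $B,\bar a,w$ witness erasability. All inputs lie in $B$, and $\bar a$ follows $p$ on $B$. So the run from $(\ell,\bar a)$ on $w$ traces a path in $G_p$. If register $r$ is never overwritten, then $a_r\in B$. In that case $x_r=y_1$ belongs to $p(\tp(a_r,\dots,a_r))$, so $r$ is pinned. Hence the path ends in a final node.

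Conversely, take a path to a final node. By homogeneity, we can choose inputs one after another so that each input, together with the previously stored ones, has the type prescribed by the corresponding edge. Let $w$ be the resulting word. Let $B$ consist of $\data(w)$ and the entries of one $m$-tuple of each type. As $p$ is realizable, some $\bar a$ follows $p$ on $B$. The run from $(\ell,\bar a)$ on $w$ follows the path. At its end, the overwritten registers hold data of $w$. Every other register $r$ is pinned, so $a_r$ is the first entry of one of the chosen $m$-tuples. Thus the run ends in $L\times B^k$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\D$ be a finitely bounded homogeneous domain that is Ramsey, or more generally satisfies \textup{(U)}. Over $\D$, and over every reduct of $\D$, the synchronization problem for DRAs is $\pspace$-complete. For each fixed $k\ge1$, the problem for $k$-DRAs is $\nl$-complete.
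\end{theorem}
\begin{proof}
A homogeneous domain has quantifier elimination. So a DRA over a reduct becomes a DRA over $\D$ when each relation is replaced by a fixed quantifier-free definition. For the upper bounds it therefore suffices to treat $\D$. By Lemma~\ref{lem:ramsey} and Theorem~\ref{thm:criterion}, we have to test (a) and (b).

For (a), enumerate all locations and profiles. Discard the profiles that are not realizable, using Lemma~\ref{lem:realizable}. For the others, test reachability in $G_p$ as in Lemma~\ref{lem:erasable}.

For (b), use the graph whose nodes are the triples $(\ell,\ell',\tp(\bar a,\bar a'))$ with $\bar a,\bar a'\in D^k$. An edge is given by a letter and the type of $(\bar a,\bar a',d)$, which determine both transitions and the next node. By homogeneity, every path from a node is followed by some word from any pair of configurations that the node represents. So (b) holds if and only if every node can reach a node with $\ell=\ell'$ and $\bar a=\bar a'$.

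In all these graphs, nodes and edges have descriptions of polynomial size that can be verified in polynomial time. This gives membership in $\pspace$. If $k$ is fixed, there are constantly many profiles and types, a node takes logarithmic space, and guards can be evaluated in logarithmic space. The required paths can then be guessed one after another in $\nl$.

A DRA that only tests equality is a DRA over every data domain. So $\pspace$-hardness, and $\nl$-hardness for $k=1$, follow from~\cite{QS}. For larger $k$, add registers that every transition overwrites.
\end{proof}

\section{Length and data efficiency of synchronizing data words}

The algorithm of Theorem~\ref{thm:main} never builds the set $C$ supplied by (U). The size of that set does govern the synchronizing words, and it depends heavily on the domain. Over the dense order the pigeonhole principle suffices.

\begin{theorem}\label{thm:order}
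Fix $k\ge1$. Every synchronizing $k$-DRA over $(\Q,<)$ with $n$ locations has a synchronizing data word of length $O(n^{2k+2})$.
\end{theorem}
\begin{proof}
Each graph $G_p$ has $O(n)$ nodes. By Lemmas~\ref{lem:realizable} and~\ref{lem:erasable}, the sets $B_{\ell,p}$ and $B_p$ in the proof of Theorem~\ref{thm:criterion} can be chosen of size at most $s=O(n)$. Any two finite subsets of $\Q$ of equal size are copies of each other. So we may move all these witnesses into one set $B$ of size $s$.

Let $C$ have $(k+1)s+k$ elements. For each $\bar a\in\Q^k$, one of the open intervals determined by $\bar a$ contains $s$ elements of $C$. They form a copy of $B$ on which $\bar a$ is uniform. Hence $C$ captures the DRA, as in the proof of Theorem~\ref{thm:criterion}.

The equivalence in the proof of Lemma~\ref{lem:capture} now has $N=O(n^{k+1})$ classes. Each $v_i$ can be taken shorter than $N$, so $|u_N|\le N^2$. Fewer than $N$ merges remain. Each takes $O(n^2)$ inputs, since the graph used for (b) has $O(n^2)$ nodes.
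\end{proof}

For $h\ge1$, let $\mathbb H_h=(D,<,E)$ be the ordered random $(h+1)$-uniform hypergraph, so that $\mathbb H_1$ is the ordered random graph. Theorem~\ref{thm:main} applies to it. We use its extension property: for every finite $C\subseteq D$ and every family of $h$-element subsets of $C$, there is $a\in D$ that forms an edge with exactly those $h$-element subsets of $C$ that belong to the family.

A \emph{monotone path of length $n$} is a sequence $d_1<\dots<d_{n+h-1}$. It is \emph{monochromatic} for a colouring of $h$-element sets if the $n$ sets $\{d_i,\dots,d_{i+h-1}\}$ have the same colour. Let $N_h(n)$ be the least $N$ such that every $2$-colouring of the $h$-element subsets of an ordered set of size $N$ has a monochromatic monotone path of length $n$. These numbers go back to Erd\H{o}s and Szekeres~\cite{ES}; see~\cite{FPSS}. Put $t_1(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$. Moshkovitz and Shapira~\cite{MoSh} proved that
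\[
N_3(n)=\binom{2n}{n}+1\quad(n\ge2),\qquad N_h(n)=t_{h-1}\bigl((2-o(1))n\bigr)\quad(h\ge3\text{ fixed}).
\]

\begin{theorem}\label{thm:tower}
For all $h\ge1$ and $n\ge2$ there is a synchronizing DRA over $\mathbb H_h$ with $\max(2,h)$ registers, two letters and $2n+h-1$ locations such that
\begin{enumerate}
\item the least data efficiency of a synchronizing word is exactly $N_h(n)$, and
\item every synchronizing word has length at least $2^{n-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
One register $x$ is overwritten only in $\synch$. It colours each $h$-element set $A$ by whether $\{x\}\cup A$ is an edge. The automaton tries to read a monotone path of length $n$ that is monochromatic for this colouring. The other $\max(1,h-1)$ registers are written in cyclic order and hold the latest data of the current attempt.

The locations are $\synch$, the numbers $i$ with $0\le i<h$, and the pairs $(i,c)$ with $h\le i\le n+h-2$ and $c\in\{0,1\}$. The number $i$ counts the data of the current attempt, and $c$ is the colour of its first $h$ data. The letters are $\sigma$ and $\star$. Outside $\synch$, the letter $\star$ leads to location $0$. On $(\sigma,d)$, in a location with count $i$, the automaton checks that
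\begin{itemize}
\item $d$ exceeds the previous datum, if $i\ge1$, and
\item the set of $d$ and the previous $h-1$ data has colour $c$, if $i\ge h$.
\end{itemize}
If a check fails, it goes to $0$. Otherwise it stores $d$ and increases the count, recording the colour when the count becomes $h$. When the count would become $n+h-1$, it goes to $\synch$.

Let $C$ be a set of $N_h(n)$ data. Concatenate the words
\[
(\star,d_1)(\sigma,d_1)\cdots(\sigma,d_{n+h-1})
\]
over all increasing sequences in $C$. Whatever $x$ holds, one of these sequences is monochromatic. So every run reaches $\synch$, and one more input over $C$ synchronizes the DRA.

Conversely, let $w$ be synchronizing, and take any $2$-colouring of the $h$-element subsets of $\data(w)$. By the extension property, some value of $x$ induces it. The run from location $0$ with this value must reach $\synch$. So the data of some factor of $w$ form a monochromatic monotone path of length $n$. As the colouring was arbitrary, $|\data(w)|\ge N_h(n)$.

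For a uniformly random colouring, a given factor forms such a path with probability at most $2^{1-n}$. There are at most $|w|$ factors of the required length, so $|w|\ge2^{n-1}$.
\end{proof}

For example, over the fixed domain $\mathbb H_4$, synchronization of $4$-DRAs is decidable in $\nl$, while every synchronizing word may need doubly exponentially many distinct data.

\section{Undecidability without finite boundedness}

Theorem~\ref{thm:criterion} does not use finite boundedness. We now show that Theorem~\ref{thm:main} does need it. Without it, realizability of a profile can be undecidable even though satisfiability of finite sets of literals is decidable.

\begin{theorem}\label{thm:undec}
There is a homogeneous Ramsey domain with binary relations and a decidable first-order theory over which the synchronization problem is undecidable, already for DRAs with two locations and one letter.
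\end{theorem}
\begin{proof}
We consider graphs in which each edge is red, blue or green. For $j\ge3$, let $Z_j$ be the complete graph on $j$ vertices in which a Hamiltonian cycle is red and all other edges are blue. For graphs $A$ and $B$, let $A*B$ be their disjoint union together with a green edge from each vertex of $A$ to each vertex of $B$. Fix a total computable function $f:\mathbb N\to\mathbb N$ with undecidable range, and put
\[
T_t=Z_{2f(t)+4}*Z_{2t+3}\qquad(t\in\mathbb N).
\]
Let $\mathcal K$ be the class of finite linearly ordered coloured graphs that contain no $T_t$, in any ordering.

Each $T_t$ is complete. Hence $\mathcal K$ has amalgamation: amalgamate the orders and add no new edges. Let $\D$ be its Fra\"iss\'e limit, the countable homogeneous structure whose finite substructures are the members of $\mathcal K$. The Ne\v{s}et\v{r}il--R\"odl theorem~\cite{NR} states that a class of freely ordered relational structures is Ramsey if it is defined by forbidding structures in which every two elements share a tuple of a relation other than the order. So $\D$ is Ramsey.

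Membership in $\mathcal K$ is decidable, because a graph with $N$ vertices can contain $T_t$ only if $t<N$. The complete theory of $\D$ is axiomatized by the sentences that exclude the finite structures outside $\mathcal K$, together with the one-point extension axioms for $\mathcal K$. These axioms form a computable set, so the theory is decidable.

Given $e\in\mathbb N$, let $\R_e$ be the DRA with $k=2e+4$ registers, one letter, and locations $\wait$ and $\synch$. It stays in $\wait$, without an update, if its registers induce $Z_k$ and each of them is joined to the input by a green edge. Otherwise it goes to $\synch$.

\medskip\noindent{\bf Claim.} $\R_e$ is synchronizing if and only if $e$ is in the range of $f$.

\medskip\noindent
Suppose that $e=f(t)$. The graph $Z_{2t+3}$ has no green edge, so it is induced by some set $C\subseteq D$. Consider a word that lists $C$. If a run stayed in $\wait$ throughout, its registers and $C$ would together induce $T_t$. So all runs reach $\synch$, and $\R_e$ is synchronizing.

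Suppose that $e$ is not in the range of $f$. Let $w$ be any word, and let $C$ be the graph induced by $\data(w)$. We show that $Z_k*C$ contains no $T_t$. Since all edges between $Z_k$ and $C$ are green, each of the two red cycles of an embedded $T_t$ lies inside $Z_k$ or inside $C$. They cannot both lie inside $C$, because $C\in\mathcal K$. The only red cycle in $Z_k$ has length $k$. Hence $k=2f(t)+4$ or $k=2t+3$. The first is excluded by the choice of $e$, and the second by parity.

So $Z_k*C$ belongs to $\mathcal K$, under any order extending that of $C$. By homogeneity, there is $\bar a\in D^k$ that induces $Z_k$ and is joined to all of $\data(w)$ by green edges. The run from $(\wait,\bar a)$ on $w$ stays in $\wait$, so $w$ is not synchronizing. This proves the Claim. As $\R_e$ is computable from $e$, the theorem follows.
\end{proof}

Over this domain the types of $k$-tuples and their extensions are computable. Emptiness of register automata, and condition (b) of Theorem~\ref{thm:criterion}, are therefore decidable by reachability between types. The undecidability comes entirely from the requirement that a single word erase all initial register contents.

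\end{document}
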